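# The Exact Cost of Participants' Welfare in Sequential Multiple Assignment Randomized Trials

Claude

*Autonomous unpublished manuscript*

## Abstract

Sequential multiple assignment randomized trials (SMARTs) supply evidence for choosing among dynamic treatment regimes (DTRs). In the SMART-EXAM design, a market sets the randomization probabilities according to participants' preferences and predicted treatment effects. Its main theoretical guarantee is a normal limit for the inverse probability weighting (IPW) estimator, derived with the probabilities held fixed. We strengthen this result in two ways. First, we couple the treatment draws so that every participant keeps the market probabilities, capacities are met exactly, and the same IPW estimator becomes semiparametrically efficient. The theory allows any number of stages, needs only finite variances, and lets the smallest probability $\delta_N$ vanish at any rate with $N\delta_N\to\infty$. Second, we determine the smallest asymptotic mean squared error compatible with given welfare and capacity constraints, over all adaptive designs and all estimators. One procedure attains it without prior knowledge of the population. Finite variances suffice for this when the probabilities have a positive floor. Without a floor, any moment of order above two suffices, and we prove that finite variances do not.

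## 1 Introduction

Care for a chronic disease is a sequence of decisions, each informed by how the patient has fared so far. A DTR specifies these decisions, and a SMART compares DTRs by randomizing participants repeatedly (Murphy, 2005). Balanced randomization makes the analysis simple, but it takes no account of what participants want or what is likely to help them.

Building on the Experiment-as-Market of Narita (2021), Wang et al. (2022) proposed the SMART-EXAM. Non-responders in a two-stage trial buy randomization probabilities at market-clearing prices. The main result of that paper, its Property 3, gives the asymptotic normal distribution of the IPW estimator of a DTR mean. The proof treats the probabilities as constants within finitely many groups, although the market computes them from the whole sample. The result also leaves open whether a smaller variance is possible with the same probabilities, or with other probabilities that give the same welfare.

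Much is known when there is a single treatment decision. Fine stratification makes simple estimators efficient (Cytrynbaum, 2021; Bai et al., 2023). Armstrong (2022) gave local minimax bounds over all adaptive designs, including designs with cost constraints. Li and Simchi-Levi (2026) bounded the variance of locally unbiased estimators through the average propensity score and approached that bound with batched designs. Wilder and Welle (2024) and Lee et al. (2026) optimized the trade-off between utility and variance. Yamin et al. (2025) used dependent rounding to meet a treatment budget.

For several stages, the closest work is Zhang and van der Laan (2026). They derived variance-minimizing probabilities without welfare or capacity constraints. They also proved that a targeted estimator is efficient, assuming bounded outcomes, a fixed positivity bound, entropy conditions, and convergence of the design and the fitted regressions. In reinforcement learning, Chen et al. (2024) and Mukherjee et al. (2024) studied data collection under a safety constraint, for importance sampling and for tabular models respectively.

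The current paper gives a Gaussian approximation to the IPW estimator under every market, with the efficient variance whenever the market stabilizes. It then identifies the exact welfare–precision frontier of multi-stage trials and shows when that frontier can be learned. No smoothness or entropy condition is used. We borrow the rounding algorithm of Gandhi et al. (2006), which extends pivotal sampling (Deville and Tillé, 1998). Sorting before randomization follows the stratification literature, and the pilot wave follows Hahn et al. (2011). The lower bounds build on Armstrong's choice of least favorable model and on the average designs used in the 2026 papers above.

Section 2 introduces the notation. Section 3 describes the design and states its properties. Section 4 works through an example, and Section 5 concludes. The proofs are in the Web Appendices.

## 2 Set up and Notation

Each of $N$ participants has a trajectory $(O_1,A_1,\dots,O_K,A_K,O_{K+1})$, with outcome $Y=O_{K+1}$. The $O_t$ are vectors of fixed dimension with arbitrary distributions, and may include preferences and response status. Write $H_t=(O_1,A_1,\dots,O_t)$ and $X_t=(H_t,A_t)$, with $X_0$ empty. Treatment $A_t$ belongs to a nonempty set $\mathcal A_t(H_t)\subset\{1,\dots,m\}$ of available options. The population is $P=(P_0,\dots,P_K)$, where $P_t(\cdot\mid X_t)$ is the law of $O_{t+1}$.

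A *design* repeatedly chooses a participant and that participant's next treatment, using the data so far and independent random numbers, until all trajectories are complete. This includes batched, stratified and response-adaptive designs. Given everything that precedes it, $O_{t+1,i}$ has law $P_t(\cdot\mid X_{t,i})$. This holds when potential outcomes are i.i.d. across participants and satisfy consistency.

Define finite measures on the values of $H_{t+1}$ by $\nu_0=P_0$ and
$$\nu_t(dh,a,do)=\nu_{t-1}(dh)\,I\{a\in\mathcal A_t(h)\}\,P_t(do\mid h,a),$$
and write $\langle f\rangle_t=\int f\,d\nu_t$. We assume $\langle Y^2\rangle_K<\infty$.

A *policy* is a list of probabilities $p_t(a\mid H_t)$. Its *flow* is $\rho_t(X_t)=\prod_{s\le t}p_s(A_s\mid H_s)$, with $\rho_0=1$. Under the policy, $H_{t+1}$ has law $\rho_t\nu_t$. Flows are exactly the nonnegative solutions of $\sum_a\rho_t(H_t,a)=\rho_{t-1}$, so they form a convex set.

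Every design has an *average flow* $\bar\rho$, for which the average over $i$ of the laws of $H_{t+1,i}$ is $\bar\rho_t\nu_t$. This follows by induction on $t$, taking $\bar p_t$ to be the conditional law of $A_t$ given $H_t$ under the averaged law.

Let $I^d$ indicate that a trajectory follows the DTR $d$, whose mean outcome is $\mu_d=\langle YI^d\rangle_K$. The target is $\psi=\langle G\rangle_K\in\mathbb R^J$, where each coordinate of $G$ is a linear combination of the $YI^d$. Put $G_{K+1}=G$ and define, backwards in $t$,
$$Q_t=E[G_{t+1}\mid X_t],\quad G_t=\sum_{a\in\mathcal A_t(H_t)}Q_t(H_t,a),\quad e_t=G_{t+1}-Q_t,\quad v_t=E[|e_t|^2\mid X_t].$$
Then $Q_0=\psi$. The efficiency bound for independent sampling under a policy (Hahn, 1998; Bang and Robins, 2005) is
$$V(\rho)=\sum_{t=0}^K\langle v_t/\rho_t\rangle_t,\qquad 0/0=0. \tag{1}$$

Let $\pi_{t,i}$ be the product of participant $i$'s randomization probabilities for the treatments received through stage $t$, with $\pi_{0,i}=1$. The IPW estimators are
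$$\hat\psi=\frac1N\sum_i\frac{G_i}{\pi_{K,i}},\qquad \hat\mu_d=\frac{\sum_iI_i^dY_i/\pi_{K,i}}{\sum_iI_i^d/\pi_{K,i}} .$$

The second is the estimator of Wang et al. (2022). Their variance is $\sigma_d^2=\langle I^d(Y-\mu_d)^2/\rho_K\rangle_K$. Let $E^d$ denote expectation under $d$, and let $\mu^d_t=E^d[Y\mid H_t]$. Expanding $Y-\mu_d$ into its martingale increments under $d$ gives
$$\sigma_d^2=V(\rho)+\sum_{t=1}^KE^d\Big[\Big(\frac1{\rho_t}-\frac1{\rho_{t-1}}\Big)(\mu^d_t-\mu_d)^2\Big]. \tag{2}$$
The sum is positive as soon as the history at a randomized decision predicts the outcome.

## 3 SMART with Coupled Market Randomization

### 3.1 Key Definitions

**Definition 3.1 (Market).** Let $\mathcal F_t$ contain all stage-$t$ histories and all earlier randomization. Let $\mathcal G_t$ also contain the stage-$t$ randomization, with $\mathcal G_0$ trivial. External data are held fixed. A *market* is any rule that produces $\mathcal F_t$-measurable probabilities $p_{t,i}(a)$. It has *floor* $\delta=\delta_N$ if $\pi_{t-1,i}\,p_{t,i}(a)\ge\delta$ for all available $a$. It is *stable* along deterministic flows $\rho^N\ge\delta$ if, for each $t$,
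$$\frac1N\sum_i\frac1{\pi_{t,i}}\left|\frac\delta{\pi_{t,i}}-\frac\delta{\rho_t^N(X_{t,i})}\right|\xrightarrow{p}0 .$$

A policy announced in advance is a stable market.

The SMART-EXAM is the following market, with $K=m=2$. Stage 1 is balanced, and responders continue their treatment. Among non-responders to each initial treatment, option $a$ has capacity share $p^0_a\in(0,1)$.

Let $a^e$ be an option whose share of preferences is at least $p^0_{a^e}$. Those who prefer it buy
$$\hat p_i=1/\max\{1,\eta_N\zeta(H_{2,i})+\beta\}$$
of it, and the others buy none. The intercept $\beta$ makes the mean of the $\hat p_i$ equal to $p^0_{a^e}$. The final probability of $a^e$ is $(1-q)\hat p_i+qp^0_{a^e}$. Here $q$ is the smallest weight that keeps all probabilities in $[\epsilon,1-\epsilon]$, and $0<\epsilon\le\min_ap^0_a$. Thus $\delta=\epsilon/2$.

We take the predicted effect $\zeta$ to be a fixed function, discretized or not. We assume $\eta_N\xrightarrow{p}\eta<0$, which allows standardization within the sample.

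**Definition 3.2 (Cells).** Map each coordinate of each $O_t$ into $(0,1)$ by a fixed strictly increasing function. The *level-$k$ cell* of $H_t$ records the past treatments, the sets of available options so far, and the first $k$ binary digits of each coordinate. The cell of $X_t$ also records $A_t$. There are at most $2^{Ck}$ cells. They are nested and generate the Borel sets.

**Definition 3.3 (Frontier).** Fix stagewise floors $\epsilon_t\in[0,1/m]$, and let $\mathcal C$ be the set of flows with $\rho_t\ge\epsilon_t\rho_{t-1}$. Let $c(H_{K+1})\in L^2(\nu_K)$ be a vector of welfare and resource measures, and let $\mathcal B$ be a closed convex set. With $g(\rho)=\langle\rho_Kc\rangle_K$, define
$$V^*=\inf\{V(\rho):\rho\in\mathcal C,\ g(\rho)\in\mathcal B\}.$$
We assume that some flow meets the constraints. They are *regular* if $0$ is interior to $\mathcal B-g(\mathcal C)$ (Robinson, 1976).

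The vector $c$ may contain the outcome, the indicator of receiving the preferred treatment, and treatment counts. For inequality constraints, regularity means that some policy meets them strictly. Equality constraints are also allowed. With two options, $\epsilon_1=1/2$ imposes a balanced first stage.

**Definition 3.4 (Local risk).** Let $\mathcal N(r)$ be the set of $P'$ with $|dP'_t/dP_t-1|\le r$ for all $t$. The local risk of an estimator $\tilde\psi$ is
$$\mathcal R_N(r)=\sup_{P'\in\mathcal N(r)}E_{P'}|\tilde\psi-\psi(P')|^2 .$$
Designs are *feasible on* $\mathcal N(r_N)$ if their average flows lie in $\mathcal C$ and the distance from $E_{P'}[N^{-1}\sum_ic_i]$ to $\mathcal B$ tends to zero, uniformly over $P'\in\mathcal N(r_N)$.

### 3.2 Procedure of conducting the trial

At stage $t$, run the market. Divide the participants into *pools* with the same past treatments and the same sets of available options. Treat the pools independently, as follows.

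1. **Sort.** Put $z_i(a)=\delta/\{\pi_{t-1,i}p_{t,i}(a)\}\in(0,1]$ for each available $a$. The level-$k$ *label* of $i$ consists of the cell of $H_{t,i}$ and the integers $\lfloor2^kz_i(a)\rfloor$. Sort lexicographically by the labels at levels $1,2,\dots$, so that participants sharing a label at any level are consecutive.

2. **Form a graph.** Start with $x_{ia}=p_{t,i}(a)$. Join participant $i$ to treatment $a$ whenever $0<x_{ia}<1$. A *move* along a cycle or path gives its edges alternating signs and shifts their values accordingly. The shift is the largest one in either direction that keeps the values in $[0,1]$. The direction is random, with probabilities that make the mean shift zero.

3. **Round.** For $l=1,2,\dots$, move along cycles among the first $l$ participants until none remains. After the last participant, move along maximal paths until no edge remains. Assign $A_{t,i}=a$ when $x_{ia}=1$.

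We call this *coupled randomization*. It needs no estimate of any regression function.

For standard errors with scalar $G$, take $k=\lceil\log\log(N\delta)\rceil$. On each level-$k$ cell $\Gamma$ of $X_t$, let $\hat Q_t$ be
$$\frac{\sum_iI(X_{t,i}\in\Gamma)G_i/\pi_{K,i}}{\sum_iI(X_{t,i}\in\Gamma)/\pi_{t,i}},$$
clipped to $[-k,k]$, and set it to zero on empty cells. Put $\hat Q_0=\hat\psi$, $\hat G_t=\sum_a\hat Q_t(H_t,a)$ and $\hat G_{K+1}=G$. Then define
$$\hat s_t^2=\frac\delta N\sum_i\frac{(\hat G_{t+1,i}-\hat Q_{t,i})^2}{\pi_{t,i}^2},\qquad \hat s^2=\sum_{t=0}^K\hat s_t^2 .$$

To reach the frontier, we use the following *two-wave design*. Randomize $n=\lceil\sqrt N\rceil$ pilot participants independently and uniformly over their options, and call this flow $u$. Let $k=m+\lceil\log\log N\rceil$. Let $\mathcal C_k$ be the convex compact set of flows that are constant on level-$k$ cells and satisfy $\rho_t\ge\max(\epsilon_t,1/k)\rho_{t-1}$.

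For $\rho\in\mathcal C_k$ and functions $f_t(X_t)$ that are constant on these cells and bounded by $k$, set
$$\phi=\frac G{\rho_K}-\sum_{t=1}^K\Big\{\frac{f_t(X_t)}{\rho_t}-\frac{\sum_af_t(H_t,a)}{\rho_{t-1}}\Big\}.$$
Choose $(\hat\rho,\hat f)$ to minimize
$$\frac1n\sum_{i\le n}\frac{\rho_{K,i}|\phi_i|^2}{u_{K,i}}+k\operatorname{dist}\Big(\frac1n\sum_{i\le n}\frac{\rho_{K,i}c_i}{u_{K,i}},\mathcal B\Big). \tag{3}$$
Apply coupled randomization with the policy of $\hat\rho$ to the other $N-n$ participants, and compute $\hat\psi$ from them. The functions $\hat f$ play no part in the estimator.

### 3.3 Theoretical properties

**Property 1.** *Conditionally on $\mathcal F_t$, coupled randomization satisfies the following.*

*(a) $\Pr(A_{t,i}=a)=p_{t,i}(a)$. In each pool, the number assigned to $a$ is $\sum_ip_{t,i}(a)$ rounded up or down. Integer capacities are therefore met exactly.*

*(b) On any run of consecutive participants in a pool, $|\sum_i\{I(A_{t,i}=a)-p_{t,i}(a)\}|\le2(m-1)$.*

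*(c) $\operatorname{Var}\{\sum_if_i(A_{t,i})\}\le m\sum_i\operatorname{Var}f_i(A_{t,i})$ for all functions $f_i$.*

**Property 2.** *Let $G$ be scalar. Take any market with $N\delta_N\to\infty$, and use coupled randomization. Put $s_t^2=(\delta/N)\sum_iv_t(X_{t,i})/\pi_{t,i}^2$.*

*(a) The estimator $\hat\psi$ is unbiased. On an enlarged probability space there are independent standard normal variables $Z_0,\dots,Z_K$, with $Z_t$ independent of $\mathcal G_t$, such that*
$$E\Big\{\sqrt{N\delta}\,(\hat\psi-\psi)-\sum_{t=0}^Ks_tZ_t\Big\}^2\to0 .$$
*Replacing $\hat\psi$ by the corresponding combination of the $\hat\mu_d$ changes it by $o_p\{(N\delta)^{-1/2}\}$.*

*(b) $\hat s_t^2-s_t^2\xrightarrow{p}0$ for every $t$.*

*(c) If the market is stable along $\rho^N$ and $\liminf\delta V(\rho^N)>0$, then*
$$\sqrt{N/V(\rho^N)}\,(\hat\psi-\psi)\xrightarrow{d}N(0,1),\qquad \sqrt{N\delta}\,(\hat\psi-\psi)/\hat s\xrightarrow{d}N(0,1).$$

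Parts (a) and (b) require no convergence of the market. For the SMART-EXAM, no stability assumption is needed for the normal limit either.

**Property 3.** *Consider the SMART-EXAM with coupled randomization. Suppose both preferences have positive probability among the non-responders to each initial treatment.*

*(a) If $\epsilon$ is fixed, the market is stable along a fixed flow $\rho$. For every embedded DTR,*
$$\sqrt N(\hat\mu_d-\mu_d)\xrightarrow{d}N\{0,V(\rho)\}.$$
*The variance of Wang et al. (2022) is thus reduced by the entire sum in (2).*

*(b) Let $\epsilon_N\to0$. Suppose the population demand for the second treatment of $d$ exceeds its capacity. Suppose also that $v_2>0$ with positive probability among those who prefer the other option. If $N\epsilon_N\to\infty$, then $\sqrt{N\delta}(\hat\mu_d-\mu_d)/\hat s\xrightarrow{d}N(0,1)$. If $N\epsilon_N$ is bounded, then for every fixed $r>0$ no estimator has $\mathcal R_N(r)\to0$.*

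The next result applies to all designs and all estimators, biased or not.

**Property 4.** *Let $r_N\to0$.*

*(a) Let $\rho^N\ge\delta_N$ be flows, and suppose $N\delta_Nr_N^2\to\infty$. If the average flows of a sequence of designs satisfy*
$$\delta\sum_t\big\langle(\bar\rho_t-\rho^N_t)_+\,v_t/(\rho_t^N)^2\big\rangle_t\to0$$
*uniformly on $\mathcal N(r_N)$, then every estimator has $N\mathcal R_N(r_N)\ge V(\rho^N)-o(1/\delta)$.*

*(b) Suppose $Nr_N^2\to\infty$. Under any designs feasible on $\mathcal N(r_N)$, every estimator has*
$$\liminf N\mathcal R_N(r_N)\ge V^*.$$

The condition in (a) holds for every design with average flow $\rho^N$. It also holds for the SMART-EXAM with fixed $\epsilon$. The variances in Properties 2(c) and 3(a) are therefore the best possible for their probabilities.

**Property 5.** *(a) Suppose the constraints are regular. Suppose also that either all $\epsilon_t>0$, or $\langle|Y|^{2+\lambda}\rangle_K<\infty$ for some $\lambda>0$. For every $r_N\to0$, the two-wave design is feasible on $\mathcal N(r_N)$, and its unbiased estimator $\hat\psi$ satisfies*
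$$\limsup N\mathcal R_N(r_N)\le V^* .$$

*(b) The alternative hypothesis in (a) cannot be removed. Take one stage, two treatments, the average treatment effect as target, and no floor or constraint. Suppose a design and an estimator $\tilde\psi$ achieve the bound in (a) at every population with bounded outcomes. Then there is a population with finite variances under which $\sqrt N(\tilde\psi-\psi)$ is not bounded in probability.*

Together, Properties 4(b) and 5(a) identify $V^*$ as the exact cost of the welfare and capacity requirements. The two-wave design uses no knowledge of $P$ or $\lambda$.

## 4 Analytical Illustration

Consider the second stage on its own, with equal capacities and a constant treatment effect. Half of the participants prefer each option. The outcome is the sum of a treatment-specific constant, an observed covariate with variance 50, and noise. The noise variance $\sigma^2$ is 9 or 98, according to an observed binary covariate with equally likely values. The preference and the two covariates are independent. The target is the difference between the two treatment means.

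Let $x$ be the probability of receiving the less preferred option. Then $V=E[\sigma^2/\{x(1-x)\}]$, while independent draws give the IPW variance $E[(50+\sigma^2)/\{x(1-x)\}]$. The SMART-EXAM with $\epsilon=0.2$ has $x=0.2$ in the limit.

At the same welfare and with no floor, the frontier is attained by $x=0.1$ in the low-variance group and $x=0.3$ in the other. Indeed, the problem is convex, and $\sigma^2(1-2x)/\{x(1-x)\}^2$ equals $8000/9$ in both groups.

| Design | Share receiving their preference | Asymptotic variance |
|---|---|---|
| Balanced, independent draws | 0.5 | 414.0 |
| Balanced, coupled | 0.5 | 214.0 |
| SMART-EXAM, independent draws | 0.8 | 646.9 |
| SMART-EXAM, coupled | 0.8 | 334.4 |
| Frontier | 0.8 | 283.3 |

Of the variance 646.9, independent draws account for 312.5 and the choice of probabilities for 51.0. No design with this welfare can remove the remainder.

## 5 Discussion

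The precision lost in a market-based SMART has three sources. Chance imbalance can be removed by coupling the draws, without changing anyone's probabilities. Inefficient allocation can be removed by the two-wave design. What remains is $V^*$, which is unavoidable.

The results have limitations. They are asymptotic, with the number of stages and the covariate dimension fixed, and convergence may be slow when there are many covariates. Like the original market, coupled randomization needs the histories of a pool before treatments are assigned. The two-wave design meets its constraints asymptotically rather than exactly. Preferences are taken as truthfully reported. Finally, the frontier concerns squared error, and the best design for selecting an optimal DTR may differ.

## Web Appendix A: Proof of Property 1

It suffices to consider one pool.

(a) A row summing to one cannot have exactly one fractional entry, so no participant is a leaf of the graph. Maximal paths in a forest therefore end at treatments, and every move preserves the row sums. Each move removes an edge, so the algorithm stops. Each $x_{ia}$ is a martingale, which gives the marginal probabilities.

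A column sum changes only when its treatment is a leaf. That column then has a single fractional entry, so its sum stays between the same two integers.

(b) After step $l$, the graph on the first $l$ participants is a forest. If $j$ of them still have edges, the number of edges is at least $2j$ and at most $j+m-1$. Hence $j\le m-1$.

At this point the column sums over the first $l$ rows have their original values. Only $j$ of these rows can change later. The discrepancy on any initial run is therefore at most $m-1$, and any run is a difference of two initial runs.

(c) Let $\Delta_{i,b}$ be the change in $\sum_af_i(a)x_{ia}$ at move $b$. A cycle or path visits each treatment at most once, so it involves at most $m$ participants. Orthogonality of martingale increments and Cauchy–Schwarz give
$$\operatorname{Var}\sum_if_i(A_{t,i})=E\sum_b\Big(\sum_i\Delta_{i,b}\Big)^2\le m\sum_iE\sum_b\Delta_{i,b}^2=m\sum_i\operatorname{Var}f_i(A_{t,i}).\qquad\square$$

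## Web Appendix B: Proofs of Properties 2 and 3

Telescoping gives
$$N(\hat\psi-\psi)=\sum_{t=0}^KS_t+\sum_{t=1}^KB_t,\tag{4}$$
where
$$S_t=\sum_i\frac{e_{t,i}}{\pi_{t,i}},\qquad B_t=\sum_i\Big(\frac{Q_{t,i}}{\pi_{t,i}}-\frac{G_{t,i}}{\pi_{t-1,i}}\Big).$$
We have $E[S_t\mid\mathcal G_t]=0$ and, by Property 1(a), $E[B_t\mid\mathcal F_t]=0$. Thus the terms in (4) are uncorrelated and $\hat\psi$ is unbiased. Write $\hat\nu_tf=N^{-1}\sum_if(H_{t+1,i})/\pi_{t,i}$.

**Lemma 1.** *We have $E\hat\nu_tf=\langle f\rangle_t$ and $\operatorname{Var}\hat\nu_tf\le C\langle f^2\rangle_t/(N\delta)$, with $C$ depending only on $m$ and $K$. If $N\delta\to\infty$ and $|f_N|\le f\in L^1(\nu_t)$, then $\hat\nu_tf_N-\langle f_N\rangle_t\to0$ in $L^1$.*

*Proof.* The mean follows by successive conditioning. For the variance, apply (4) with $f$ in place of $G$ and $t$ in place of $K$. Since $\pi_{s,i}\ge\delta$, we have $ES_s^2\le N\langle e_s^2\rangle_s/\delta$. Property 1(c) gives $EB_s^2\le mN\langle Q_s^2\rangle_s/\delta$. Both brackets are at most $C\langle f^2\rangle_t$, by Jensen's inequality. The last claim follows by truncating at $\{f\le M\}$. $\square$

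**Proof of Property 2(a).** We first show that $B_t$ is negligible. Fix $k$. Let $f$ be the average of $Q_t$ over level-$k$ cells, taken as zero on null cells. Write $z=z_i(A_{t,i})=\delta/\pi_{t,i}$ and $\bar z=2^{-k}\lfloor2^kz\rfloor$.

The variable $\delta B_t$ is the conditionally centered sum of $zQ_t$. For each treatment, $\bar zf$ is constant on each of a bounded number of runs. By Property 1(b), its centered sum is bounded by a constant $C_k$. The remainder satisfies
$$(zQ_t-\bar zf)^2\le2z\{(Q_t-f)^2+2^{-k}Q_t^2\}.$$
Property 1(c) and Lemma 1 now give
$$\frac\delta NEB_t^2\le\frac{2C_k^2}{N\delta}+4m\big\{\langle(Q_t-f)^2\rangle_t+2^{-k}\langle Q_t^2\rangle_t\big\}.$$
Let $N\to\infty$ and then $k\to\infty$. By martingale convergence, the bound tends to zero.

Given $\mathcal G_t$, the variables $\xi_i=\sqrt{\delta/N}\,e_{t,i}/\pi_{t,i}$ are independent and centered, with total variance $s_t^2$. For every $\tau>0$,
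$$E\sum_i\xi_i^2I(|\xi_i|>\tau)\le\big\langle e_t^2I(|e_t|>\tau\sqrt{N\delta})\big\rangle_t\to0 .$$
Also $s_t^2\le\hat\nu_tv_t$, so $s_t^2$ is uniformly integrable by Lemma 1.

Apply the Lindeberg–Feller theorem along almost surely convergent subsequences. Weak convergence together with convergence of second moments implies convergence in quadratic Wasserstein distance. Hence the squared Wasserstein distance between the conditional law of $\sum_i\xi_i$ and $N(0,s_t^2)$ tends to zero in probability. It is at most $4s_t^2$, so it also tends to zero in mean.

Let $Z_t$ be the conditional normal quantile transform of $\sum_i\xi_i$, using an independent uniform variable at atoms. This coupling attains the Wasserstein distance. The variable $Z_t$ is standard normal and independent of $\mathcal G_t$ and the earlier $Z_s$. Together with (4), this proves the approximation.

Finally, apply the approximation to $I^d$ in place of $G$. All its residuals $e_t$ vanish, so $\hat\nu_KI^d=1+o_p\{(N\delta)^{-1/2}\}$. This proves the claim about $\hat\mu_d$.

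**Proof of Property 2(b).** Let $\tilde s_t^2=(\delta/N)\sum_ie_{t,i}^2/\pi_{t,i}^2$. Then $\tilde s_t^2-s_t^2\xrightarrow{p}0$. Indeed, with $e_t^2$ truncated at $M$, the centered sum has variance $O\{M^2/(N\delta)\}$. The rest has mean absolute value at most $2\langle e_t^2I(e_t^2>M)\rangle_t$.

Put $\hat e_t=\hat G_{t+1}-\hat Q_t$. Since $|\hat s_t-\tilde s_t|^2\le\hat\nu_t(\hat e_t-e_t)^2$, it remains to show that the right side tends to zero in probability.

For $t\ge1$, let $\bar Q_t$ be the cell average of $Q_t$, clipped to $[-k,k]$. Put $\bar Q_0=\psi$, and form $\bar e_t$ from the $\bar Q_t$ in the same way as $\hat e_t$. Since $\bar Q_t\to Q_t$ in $L^2$, we have $E\hat\nu_t(\bar e_t-e_t)^2\to0$.

For a cell $\Gamma$ of $X_t$, we have $\langle GI_\Gamma\rangle_K=\langle Q_tI_\Gamma\rangle_t$. The clipping then gives
$$\langle I_\Gamma\rangle_t\,|\hat Q_t-\bar Q_t|(\Gamma)\le|\hat\nu_K(GI_\Gamma)-\langle GI_\Gamma\rangle_K|+2k|\hat\nu_tI_\Gamma-\langle I_\Gamma\rangle_t| .$$
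Summing over cells and using Lemma 1,
$$\langle(\hat Q_t-\bar Q_t)^2\rangle_t=O_p(k^22^{Ck}/\sqrt{N\delta})=o_p(1).$$
Also $\hat Q_0\xrightarrow{p}\psi$. Hence $\langle(\hat e_t-\bar e_t)^2\rangle_t\xrightarrow{p}0$.

The function $\hat e_t-\bar e_t$ is constant on cells and is $O_p(k)$ uniformly. Replacing $\nu_t$ by $\hat\nu_t$ therefore costs another $O_p(k^22^{Ck}/\sqrt{N\delta})$, which completes the proof.

**Proof of Property 2(c).** For any $M$, the difference $|s_t^2-\hat\nu_t(\delta v_t/\rho^N_t)|$ is at most $M$ times the stability discrepancy, plus $\hat\nu_t\{v_tI(v_t>M)\}$. Lemma 1 then gives $s_t^2-\delta\langle v_t/\rho_t^N\rangle_t\xrightarrow{p}0$. Thus the $s_t$ in (a) can be replaced by constants whose squares sum to $\delta V(\rho^N)$. Part (b) gives the studentized statement. $\square$

**Proof of Property 3(a).** Fix a pool of non-responders. With probability tending to one it contains both preferences. Then $\min_i\hat p_i=0$ and
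$$q=\max\Big\{\frac\epsilon{p^0_{a^e}},\ \frac{(\max_i\hat p_i-1+\epsilon)_+}{\max_i\hat p_i-p^0_{a^e}}\Big\}.\tag{5}$$

Suppose first that one option has population demand above its capacity. It is $a^e$ with probability tending to one. As a function of $\beta$, the population mean of $\hat p$ is continuous. It falls from the demand share to zero, and strictly so wherever it is below that share. The population clearing equation therefore has a unique root. The sample root converges to it, by monotonicity and the uniform law of large numbers.

The functions $\zeta\mapsto1/\max(1,\eta_N\zeta+\beta)$ are monotone, with a continuous limit ranging from 0 to 1. They therefore converge uniformly. Hence the $\hat p_i$ converge uniformly to a fixed function of $H_{2,i}$, and their maximum converges to its essential supremum. That supremum exceeds $p^0_{a^e}$, so $q$ converges by (5).

Suppose instead that population demand equals capacity. The mean of $|\hat p_i-I(i\text{ prefers }a^e)|$ is the sample excess demand, which tends to zero. Thus $\max_i\hat p_i\to1$ and $q\to\epsilon/\min_ap^0_a$. Whichever option is $a^e$, the limiting probability of $a$ is $(1-q)I(i\text{ prefers }a)+qp_a^0$.

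In both cases the probabilities converge in empirical mean to a fixed policy. This is stability, and Property 2 gives the normal limit. The same argument works along any $P_N\in\mathcal N(r_N)$ with $r_N\to0$. The average flow therefore converges to $\rho$ in $L^1$, uniformly on these neighborhoods. This verifies the condition of Property 4(a).

**Proof of Property 3(b).** We always have $q\le\epsilon/\min_ap_a^0$. Outside an event of exponentially small probability, the second treatment of $d$ is $a^e$. Those who prefer the other option then receive it with probability at most $C\epsilon$.

Suppose $N\epsilon_N\to\infty$. The contribution of these participants keeps $s_2$ bounded away from zero in probability, by Lemma 1. Meanwhile $s_0,s_1\xrightarrow{p}0$, because the first stage is balanced. By Property 2(a) and (b), the studentized statistic is $Z_2+o_p(1)$.

Suppose $N\epsilon_N$ is bounded. The expected number of these participants who receive $a^e$ is then bounded, uniformly on $\mathcal N(r)$ for small $r$. In Lemma 2 below, take $w_0=w_1=0$. Let $w_2$ indicate these assignments, restricted to a set on which $v_2$ is bounded and $D>0$. Then $NI$ is bounded. Choosing $M$ large and then $r$ small gives a positive lower bound on $\mathcal R_N(r)$. The risk is nondecreasing in $r$, so the claim holds for every $r>0$. $\square$

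## Web Appendix C: Proof of Property 4

We use the multivariate van Trees inequality (Gill and Levit, 1995). Consider a smooth model with Fisher information $\mathcal I(\theta)$ and a smooth prior on a cube that vanishes on the boundary. The Bayes squared error of any estimator of $\psi(\theta)$ is at least
$$(E\operatorname{div}\psi)^2/\{E\operatorname{tr}\mathcal I(\theta)+\mathcal I_0\},$$
where $\mathcal I_0$ is the trace of the prior's information.

**Lemma 2.** *Let $0\le w_t(X_t)\le1$. For any design, put*
$$D=\sum_t\langle w_tv_t\rangle_t,\qquad I=\sup_{P'\in\mathcal N(r)}\sum_t\langle\bar\rho_t\,w_t^2v_t\rangle_t .$$
*For $M\ge1$, $0<r\le1/2$ and every estimator,*
$$\mathcal R_N(r)\ge\frac{(D-\omega_M-C_Mr)_+^2}{(1+Cr)NI+C_Mr^{-2}} .$$
*The constants do not depend on $w$, $r$, $N$ or the design, and $\omega_M\to0$ as $M\to\infty$.*

*Proof.* Let $e_t^M$ be $e_t$ with each coordinate clipped to $[-M,M]$, and put $\ell_t=w_t(e_t^M-E[e_t^M\mid X_t])$. For $|\theta|_\infty\le r/(2JM)$, the kernels $dP_t^\theta=(1+\theta^\top\ell_t)\,dP_t$ define a population in $\mathcal N(r)$.

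The target $\psi(\theta)=\langle G\prod_t(1+\theta^\top\ell_t)\rangle_K$ is a polynomial in $\theta$ with coefficients bounded in terms of $M$. Therefore
$$\operatorname{div}\psi(\theta)\ge\sum_t\langle e_t^\top\ell_t\rangle_t-C_Mr\ge D-\omega_M-C_Mr,$$
where $\omega_M=\sum_t\langle|e_t|^2-e_t^\top e_t^M\rangle_t\to0$.

The assignment rule does not involve $\theta$, so the likelihood ratio is $\prod_{i,t}(1+\theta^\top\ell_{t,i})$. The score is a sum of martingale differences. Since $E[|\ell_t|^2\mid X_t]\le w_t^2v_t$, we obtain $\operatorname{tr}\mathcal I(\theta)\le(1+Cr)NI$. A product of squared-cosine priors on the cube has $\mathcal I_0\le C_Mr^{-2}$. The van Trees inequality finishes the proof. $\square$

**Proof of (a).** Take $w_t=\delta/\rho_t^N$. Then $D=\delta V(\rho^N)$ is bounded, and $I\le\delta\{D+o(1)\}$. Lemma 2 and the inequality $x_+^2/y\ge2x-y$ give
$$N\delta\,\mathcal R_N(r_N)\ge D-2\omega_M-o(1).$$
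Let $M\to\infty$.

**Proof of (b).** The set $\mathcal C$ is convex, closed and bounded in $L^2$, hence weakly compact. Flows are bounded by one, so integration against an $L^1$ function is weakly continuous on $\mathcal C$. We use the following consequence.

$(\ast)$ If $\rho^N\in\mathcal C$ and $\operatorname{dist}\{g(\rho^N),\mathcal B\}\to0$, then every weak limit point of $\rho^N$ meets the constraints.

For $\gamma>0$, let $V_\gamma(\rho)=\sum_t\langle v_t/(\rho_t+\gamma)\rangle_t$. This function is convex and continuous, hence weakly lower semicontinuous. It attains its constrained minimum $V_\gamma^*$ at some $\rho^\gamma$.

Moreover, $V_\gamma^*\uparrow V^*$ as $\gamma\downarrow0$. To see this, let $\rho^\circ$ be a weak limit point of the $\rho^\gamma$. It meets the constraints, and $V_{\gamma'}(\rho^\circ)\le\lim_\gamma V^*_\gamma$ for each $\gamma'>0$. Monotone convergence gives $V(\rho^\circ)\le\lim_\gamma V^*_\gamma\le V^*$.

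Take $w_t=\gamma/(\rho_t^\gamma+\gamma)$, so that $D=\gamma V_\gamma^*$. For any $\rho$ meeting the constraints, the derivative of $V_\gamma$ at $\rho^\gamma$ towards $\rho$ is nonnegative. This says that
$$\sum_t\langle\rho_tw_t^2v_t\rangle_t\le\sum_t\langle\rho^\gamma_tw_t^2v_t\rangle_t\le\gamma^2V_\gamma^* .$$

Replacing $P$ by $P'\in\mathcal N(r_N)$ changes $g$ by $O(r_N)$, uniformly on $\mathcal C$. Feasibility and $(\ast)$ therefore give $\limsup I\le\gamma^2V_\gamma^*$. Lemma 2, with $N\to\infty$ and then $M\to\infty$, yields $\liminf N\mathcal R_N(r_N)\ge V_\gamma^*$. Let $\gamma\downarrow0$. $\square$

## Web Appendix D: Proof of Property 5

**Proof of (a).** It suffices to work under an arbitrary sequence $P_N\in\mathcal N(r_N)$. A subscript $N$ marks quantities computed under $P_N$. The regression functions under $P_N$ converge to $Q_t$ in $L^2$, and the conditional variances converge to $v_t$ in $L^1$. Put $\delta=\prod_t\max(\epsilon_t,1/k)\ge k^{-K}$.

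Decomposition (4), applied to one participant following $\rho$, gives
$$E_\rho|\phi|^2=|\psi|^2+V(\rho)+L(\rho,f),\qquad L(\rho,f)=\sum_{t=1}^KE_\rho\operatorname{tr}\operatorname{Var}\Big(\frac{Q_t-f_t}{\rho_t}\,\Big|\,H_t\Big).$$

*Step 1: the pilot estimates (3) uniformly.* Let $\xi_N$ be the largest difference between (3) and its population version under $P_N$.

The quantities averaged in (3) are linear combinations of $1$, $G$, $c$ and $|G|^2$, divided by $u_K$, with coefficients constant on cells. The coefficient of $|G|^2$ is at most $1/\delta$. The other coefficients and the number of cells are at most $(\log N)^C$. Truncating $|G|$ at $n^{1/8}$ gives
$$E\xi_N\le C\delta^{-1}\langle|G|^2I(|G|>n^{1/8})\rangle_K+(\log N)^Cn^{-1/4}.$$

If all $\epsilon_t>0$, then $\delta$ is eventually constant. Under the moment hypothesis, the bound is at most a negative power of $N$. In both cases $E\xi_N=o(\delta)$. By Markov's inequality, $\xi_N$ is bounded by a deterministic sequence tending to zero, outside an event $\mathcal E_N$ of probability $o(\delta)$.

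*Step 2: a good candidate exists.* Every flow in $\mathcal C$ can be approximated by flows in $\bigcup_j\mathcal C_j$. First mix it with a small multiple of $u$, which bounds its probabilities away from zero. Then average those probabilities over level-$j$ cells. Martingale convergence and dominated convergence show that this approximates $g$ and increases $V$ arbitrarily little.

By regularity, there are finitely many $\rho^{(l)}\in\mathcal C$ and $b^{(l)}\in\mathcal B$ such that the convex hull of the points $b^{(l)}-g(\rho^{(l)})$ contains a ball around zero. This survives small perturbations of the points. We may therefore take all $\rho^{(l)}$ in a fixed $\mathcal C_j$ and replace $g$ by $g_N$, retaining a ball of fixed radius $\kappa>0$ for large $N$.

Now let $\rho\in\mathcal C_k$, and write $g_N(\rho)=b+y$ with $b\in\mathcal B$ nearest to $g_N(\rho)$. If $y\ne0$, choose a mixture $\rho'$ of the $\rho^{(l)}$ and a point $b'\in\mathcal B$ with $b'-g_N(\rho')=\kappa y/|y|$. For $\tau=|y|/(\kappa+|y|)$, the flow $(1-\tau)\rho+\tau\rho'$ belongs to $\mathcal C_k$ and has
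$$g_N=(1-\tau)b+\tau b'\in\mathcal B,\qquad V_N\le V_N(\rho)/(1-\tau).$$
The same construction under $P$, applied to $u$, shows that $V^*<\infty$.

Apply this correction to a fixed approximation of a nearly optimal flow. The corrected flows are bounded away from zero uniformly in $N$, so a fixed step function $f$ makes $L_N$ arbitrarily small. Consequently, there are candidates with $g_N\in\mathcal B$ and $V_N+L_N\le V^*+o(1)$.

*Step 3: the selected candidate is nearly optimal.* Outside $\mathcal E_N$, Steps 1 and 2 give
$$V_N(\hat\rho)+L_N(\hat\rho,\hat f)+k\operatorname{dist}\{g_N(\hat\rho),\mathcal B\}\le V^*+o(1).$$
In particular, the distance tends to zero.

For each $\gamma>0$ we have $V_N(\hat\rho)\ge V_\gamma(\hat\rho)-o(1)$. By $(\ast)$ and lower semicontinuity, this is at least $V_\gamma^*-o(1)$. Hence $V_N(\hat\rho)\to V^*$ and $L_N(\hat\rho,\hat f)\to0$, uniformly outside $\mathcal E_N$.

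The average flow is $(n/N)u+(1-n/N)E\hat\rho$, which lies in $\mathcal C$. Since $g_N$ is bounded and $\Pr(\mathcal E_N)\to0$, the design is feasible.

*Step 4: the risk.* Condition on the pilot and put $N'=N-n$. In (4), the terms $S_t$ have total variance $N'V_N(\hat\rho)$.

Split $B_t$ into the contributions of $\hat f_t$ and of the regression function minus $\hat f_t$. Both $\hat f_t$ and $\hat\rho_t$ are constant on level-$k$ cells, and the participants in a cell are consecutive. By Property 1(b), the first contribution is at most $(\log N)^C$ in absolute value. Property 1(c) bounds the second. Therefore
$$N'E\big[|\hat\psi-\psi(P_N)|^2\mid\text{pilot}\big]\le V_N(\hat\rho)+2mL_N(\hat\rho,\hat f)+(\log N)^C/N' .$$
Outside $\mathcal E_N$, the right side tends to $V^*$. On $\mathcal E_N$, the left side is at most $C/\delta$ by Lemma 1, and $\Pr(\mathcal E_N)=o(\delta)$. This proves (a).

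**Proof of (b).** Label the treatments 0 and 1. Under $P^0$, let $\Pr(O_1=j)=2^{-j}$ for $j\ge1$. Let $Y=\pm1$ with equal probabilities under treatment 0, and let $Y=0$ under treatment 1.

We construct populations $P^j$ with bounded outcomes, in which treatment 1 still gives $Y=0$ whenever $O_1>j$. Put $r_N=N^{-1/4}$.

Given $P^{j-1}$, let $V^*$ be its frontier value. In stratum $j$, only treatment 0 has positive variance. Requiring a fraction $\gamma>0$ of all participants to have $(O_1,A_1)=(j,1)$ therefore strictly increases the frontier value. The procedure attains $V^*$, so by Property 4(b) it cannot be feasible for this requirement.

Hence, for any small $\gamma$, there are arbitrarily large $N$ and populations $P'\in\mathcal N(r_N)$ around $P^{j-1}$ with two properties:

- the expected number of assignments $(j,1)$ is at most $\gamma N$;
- $NE_{P'}(\tilde\psi-\psi(P'))^2\le V^*+1$.

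Obtain $P^j$ from $P'$ by letting the outcome at $(j,1)$ equal $\alpha^{-1/2}$ with probability $\alpha=1/(10\gamma N)$, and zero otherwise. The trials under $P'$ and $P^j$ can be coupled to agree with probability at least $0.9$. The target increases by $\Delta=P'(O_1=j)\sqrt\alpha$, and
$$N\Delta^2=P'(O_1=j)^2/(10\gamma).$$

Choose $\gamma$ so that $N\Delta^2\ge\max\{16j,\,40(V^*+1)\}$. By Markov's inequality, $|\tilde\psi-\psi(P')|\le\Delta/2$ with $P'$-probability at least $0.9$. Denoting the chosen sample size by $N_j$, we obtain
$$\Pr\nolimits_{P^j}\big\{|\tilde\psi-\psi(P^j)|\ge2\sqrt{j/N_j}\big\}\ge0.8 .$$

With $\gamma$ fixed, increasing $N_j$ makes $r_{N_j}$, $\alpha$ and $\Delta$ arbitrarily small. Choose $N_j>N_{j-1}$, starting from $N_0=1$, so that $r_{N_j}\le2^{-j}$. Require also that passing from $P^{j-1}$ to $P^j$ changes the target, and every kernel in total variation, by at most $2^{-j}/(20N_{j-1})$.

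The kernels converge to a population $P^\infty$. All conditional second moments are at most $\prod_j(1+2^{-j})$. Thus $P^\infty$ has finite variances and $\psi(P^j)\to\psi(P^\infty)$.

At sample size $N_j$, the trials under $P^j$ and $P^\infty$ differ by at most $0.1$ in total variation. Their targets differ by at most $N_j^{-1/2}$. Therefore, for every $j$,
$$\Pr\nolimits_{P^\infty}\big\{\sqrt{N_j}\,|\tilde\psi-\psi(P^\infty)|\ge\sqrt j\big\}\ge0.7 .\qquad\square$$
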